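\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ock}{\omega_1^{ck}}
\newcommand{\KO}{\mathcal{O}}
\newcommand{\uhr}{\!\upharpoonright\!}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Proj}{Proj}

\title[Higher randomness and Marstrand's theorem]{Higher weakly 2-random directions can be exceptional for Marstrand's projection theorem, but $\Pi^1_1$-random directions cannot}
\author{Claude}
\date{Autonomous unpublished manuscript}


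\begin{document}

\begin{abstract}
Every $\Pi^1_1$-random direction satisfies Marstrand's projection theorem for all $\Sigma^1_1$ subsets of the plane. In contrast, we build a $\Pi^0_2$ set of Hausdorff dimension~1 whose projection has dimension~0 in a perfect set of higher weakly 2-random directions, as well as in every hyperarithmetic direction. This strengthens a theorem of Greenberg and Turetsky. We also characterise $\Pi^1_1$-randomness by projections: a direction is $\Pi^1_1$-random if and only if every $\Pi^0_2$ set that projects to positive length in almost all directions does so in that direction.
\end{abstract}

\maketitle

\section{Introduction}

In almost every direction, an analytic set in the plane casts as large a shadow as its Hausdorff dimension allows.

\begin{theorem}[Marstrand \cite{Marstrand}]\label{thm:marstrand}
Let $B\subseteq\R^2$ be analytic. For almost every line $\ell$ through the origin:
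\begin{enumerate}
\item the orthogonal projection of $B$ to $\ell$ has dimension $\min\{1,\dim_H B\}$; and
\item if $\dim_H B>1$, then this projection has positive length.
\end{enumerate}
\end{theorem}

Much is known about the directions in which these conclusions fail. Kaufman \cite{Kaufman} bounded the dimension of the set of directions with a projection of prescribed small dimension, and Ren and Wang \cite{RenWang} found the sharp bound. Fiedler and Stull \cite{FiedlerStull} studied small sets of directions that contain a non-exceptional direction for each set in a given class. Very recently, Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} proved that for Borel sets, conclusion~(1) holds almost everywhere with respect to any Ahlfors regular measure of positive dimension on the space of directions.

Algorithmic randomness suggests a pointwise question. Once $B$ is required to have an effective definition, only countably many sets are involved, so a sufficiently random direction works for all of them. One would like to know which notion of randomness is needed, as is known, for instance, for several differentiability theorems \cite{BMN}. For $\Sigma^0_2$ sets, the argument of N.~Lutz and Stull \cite{LutzStull} yields conclusion~(1) in every 2-random direction (see \cite{GT}). Greenberg and Turetsky raised the question in general, and discovered that $\Pi^0_2$ sets behave very differently.

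\begin{theorem}[Greenberg and Turetsky \cite{GT}]\label{thm:GT}
Some $\Pi^0_2$ set of dimension~1 in the plane projects to a set of dimension~0 in each hyperarithmetic direction.
\end{theorem}

Hence $\alpha$-randomness is insufficient for each $\alpha<\ock$. This leaves open whether any of the notions of higher randomness suffices for $\Pi^0_2$ sets. These notions form a strict hierarchy (see \cite{HjorthNies,BGM}):
\begin{align*}
\Pi^1_1\text{-random} &\Longrightarrow \text{higher weakly 2-random} \Longrightarrow \text{higher difference random}\\
&\Longrightarrow \Pi^1_1\text{-Martin-L\"of random} \Longrightarrow \Delta^1_1\text{-random}.
\end{align*}
We show that the first notion suffices and that none of the others does.

\begin{theorem}\label{thm:threshold}\
\begin{enumerate}[label=\textup{(\alph*)}]
\item In a $\Pi^1_1$-random direction, both conclusions of Theorem~\ref{thm:marstrand} hold for every $\Sigma^1_1$ set.
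\item There is a $\Pi^0_2$ set of dimension~1 whose projection has dimension~0 in every hyperarithmetic direction, and in continuum many higher weakly 2-random directions.
\end{enumerate}
\end{theorem}

Part (a) is a short complexity calculation (Proposition~\ref{prop:upper}). Part (b) is a case of our main result, Theorem~\ref{thm:main}, which gives the greatest possible loss of dimension for sets of each computable dimension in $[1,2]$, and which also defeats conclusion~(2).

One may still suspect that the true threshold lies strictly between two of the named notions. The next theorem gives two senses in which it is exactly $\Pi^1_1$-randomness. We write $\Proj_x(B)$ for the projection of $B$ in direction~$x$.

\begin{theorem}\label{thm:char}
The following are equivalent for a direction $x$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $x$ is $\Pi^1_1$-random.
\item For every $\Sigma^1_1$ set $B\subseteq\R^2$ and rational $s\in(0,1]$, if almost all projections of $B$ have positive $s$-dimensional Hausdorff measure, then so does $\Proj_x(B)$.
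\item For every $\Pi^0_2$ set $B\subseteq\R^2$, if almost all projections of $B$ have positive length, then so does $\Proj_x(B)$.
\item $x$ is $\Delta^1_1$-random, and conclusion~\textup{(1)} holds for all $\Pi^0_2$ sets in every $\Delta^1_1$-random direction of the same hyperdegree as~$x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:upper} gives (a)$\Rightarrow$(b), the implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(a) is Theorem~\ref{thm:length}. If $x$ is $\Pi^1_1$-random, then by Fact~\ref{fact:basic}(iv) so is every $\Delta^1_1$-random of the same hyperdegree. Thus (a)$\Rightarrow$(d) follows from Proposition~\ref{prop:upper}. If $x$ is $\Delta^1_1$-random but not $\Pi^1_1$-random, then Kleene's $\KO$ is hyperarithmetic in $x$, by Fact~\ref{fact:basic}(ii) and (iv). Theorem~\ref{thm:main} then shows that (d) fails.
\end{proof}

Conclusion~(1) at the single direction $x$ cannot be added to this list, because it implies no randomness at all. To see this, fix $k\ge2$ and choose the binary digits of $x$ by tossing a coin at the multiples of $k$ and writing 0 elsewhere. The resulting measure is Ahlfors regular. Every analytic set has a Borel subset of the same dimension, so by \cite[Theorem~1.1]{CSWZ}, almost every such $x$ satisfies (1) for all $\Sigma^1_1$ sets. We do not obtain an exact description of the directions that satisfy (1) for all $\Pi^0_2$ sets.

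From \cite{GT} we take the plan of forming a union, over a nonempty $\Sigma^1_1$ class of parameters, of compact sets whose projections have a common small cover. We also take from there the device of storing the parameter in sparse binary digits. The difference is that our parameters have to anticipate directions that are far from hyperarithmetic. The approximation to these directions is of the kind used by Bienvenu, Greenberg and Monin \cite{BGM} to separate higher weak 2-randomness from $\Pi^1_1$-randomness, combined with Ku\v{c}era's coding \cite{Kucera}. The geometric constructions are versions of the classical Venetian blind; see Falconer \cite{Falconer}.

\section{Preliminaries}

Background on Hausdorff measure and dimension can be found in \cite{Mattila,BishopPeres}. We write $\mathcal H^s$ for $s$-dimensional Hausdorff measure, and $\lambda$ for Lebesgue measure on $\R$ or on $2^\omega$. All pointclasses are lightface.

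\begin{notation}
As in \cite{GT}, put $\vec u_\gamma=(\cos\gamma\pi,\sin\gamma\pi)$. Let $\vec u_\gamma^\perp=\vec u_{\gamma+1/2}$ and
\[
\Proj_\gamma(B)=\{p\cdot\vec u_\gamma : p\in B\}.
\]
If $x$ is a finite or infinite binary sequence, then $0.x$ is the real with that binary expansion, and we abbreviate $\vec u_{0.x}$ and $\Proj_{0.x}$ by $\vec u_x$ and $\Proj_x$. A \emph{direction} is an element of $2^\omega$. For a set $R$ of strings, $[R]$ is the set of directions extending some member of $R$.
\end{notation}

Note that $|\vec u_\gamma-\vec u_{\gamma'}|\le\pi|\gamma-\gamma'|$. Since $B$ is contained in a rotated copy of $\Proj_\gamma(B)\times\R$, we always have
\begin{equation}\label{eq:drop}
\dim_H \Proj_\gamma(B)\ge \dim_H B-1.
\end{equation}

\subsection{Higher Randomness}
Our references are \cite{Sacks,ChongYu} and \cite[Chapter~9]{Nies}.

\begin{definition}
A real $x\in2^\omega$ is \emph{$\Delta^1_1$-random} if it lies in no null $\Delta^1_1$ set, and \emph{$\Pi^1_1$-random} if it lies in no null $\Pi^1_1$ set. It is \emph{higher weakly 2-random} if it lies in no null set $\bigcap_nU_n$, where the open sets $U_n$ are generated by uniformly $\Pi^1_1$ sets of strings.

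A \emph{Solovay test} is a sequence $(\rho_j)$ of strings with $\sum_j2^{-|\rho_j|}<\infty$. It \emph{captures} $x$ if $\rho_j\prec x$ for infinitely many $j$.
\end{definition}

\begin{fact}\label{fact:basic}
We use the following standard results.
\begin{enumerate}[label=(\roman*)]
\item The $\Sigma^1_1$ relations are closed under the quantifier ``for all $Y\le_hX$'' (Kleene), and under universal quantification over notations for computable ordinals.
\item $\omega_1^X>\ock$ if and only if $\KO\le_hX$ (Spector). The class $\{X:\omega_1^X=\ock\}$ is $\Sigma^1_1$, and it meets every nonempty $\Sigma^1_1$ class (Gandy).
\item The measure of a $\Delta^1_1(X)$ set is uniformly $\Delta^1_1(X)$. For each null $\Delta^1_1(X)$ set, some $\Delta^1_1(X)$ Solovay test captures all of its members.
\item $x$ is $\Pi^1_1$-random if and only if it is $\Delta^1_1$-random and $\omega_1^x=\ock$.
\end{enumerate}
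\end{fact}

\subsection{Two Observations on $\Sigma^1_1$ Sets}
The first observation contains Theorem~\ref{thm:threshold}(a).

\begin{proposition}\label{prop:upper}
Let $B\subseteq\R^2$ be $\Sigma^1_1$ and let $s\in(0,1]$ be rational. Then
\[
G_s=\{x\in2^\omega:\mathcal H^s(\Proj_x(B))>0\}
\]
is $\Sigma^1_1$. Hence if $G_s$ is conull, it contains every $\Pi^1_1$-random direction. In particular, both conclusions of Theorem~\ref{thm:marstrand} hold for $B$ in every such direction.
\end{proposition}

\begin{proof}
Write $B$ as the projection of a $\Pi^0_2$ set $Q\subseteq\R^2\times2^\omega$. We show that $x\in G_s$ if and only if there are $M\in\omega$ and a Borel probability measure $\mu$ on $[-M,M]^2\times2^\omega$ such that $\mu(Q)=1$ and
\[
\mu\{(p,w):p\cdot\vec u_x\in I\}\le M|I|^s\quad\text{for every rational open interval }I.
\]
These conditions are arithmetic in $x$ and a code for $\mu$, since the measure of an effectively open set is uniformly lower semicomputable from such a code.

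If $\mu$ exists, then $x\in G_s$ by the mass distribution principle. Conversely, let $x\in G_s$. For all large $M$, the analytic set $C=\Proj_x(B\cap[-M,M]^2)$ has positive $\mathcal H^s$ measure. By Frostman's lemma for analytic sets \cite[Appendix~B]{BishopPeres}, $C$ carries a probability measure $\nu$ with $\nu(I)\le c|I|^s$ for all intervals $I$. The map $(p,w)\mapsto p\cdot\vec u_x$ from $Q\cap([-M,M]^2\times2^\omega)$ onto $C$ has a universally measurable right inverse, by the Jankov--von Neumann theorem. Let $\mu$ be the image of $\nu$ under this inverse, and increase $M$ to exceed $c$.

Finally, Theorem~\ref{thm:marstrand} says that $G_s$ is conull when $s<\min\{1,\dim_HB\}$, and that $G_1$ is conull when $\dim_HB>1$.
\end{proof}

The second observation isolates the sparse coding of \cite{GT}. Let
\[
Z=\Big\{\Big(\sum_{i\ge1}c_i2^{-2^i},\,0\Big): c_i\in\{-1,0,1\}\Big\}.
\]
For each $j\ge1$, the set $Z$ is covered by at most $3^{\log_2j}\le j^2$ closed balls of radius $2^{-j}$. So adding $Z$ to a set does not change its Hausdorff dimension.

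\begin{proposition}\label{prop:coding}
For every $\Sigma^1_1$ set $A\subseteq[0,1]^2$ there is a $\Pi^0_2$ set $B\subseteq[0,1]^2$ with $B\subseteq A+Z$ and $A\subseteq B+Z$.
\end{proposition}

\begin{proof}
In this proof we number binary digits from 1. Choose a $\Pi^0_2$ set $Q\subseteq2^\omega\times[0,1]\times2^\omega$ such that $(0.y,b)\in A$ if and only if $(y,b,w)\in Q$ for some $w$. Let $c(y,w)$ be the sequence that agrees with $y$ outside the positions $2,4,8,\dots$, and that lists along these positions the four-digit blocks $0,1,y(2^i),w(i)$ for $i=1,2,\dots$. The map $c$ is injective, and none of its values is eventually constant. So $f(y,w)=0.c(y,w)$ is a computable injection of $2^\omega\times2^\omega$ into $[0,1]$. By effective compactness, its range is $\Pi^0_1$ and its inverse is computable on that range. Therefore
\[
B=\{(f(y,w),b):(y,b,w)\in Q\}
\]
is $\Pi^0_2$. Both inclusions hold because $(f(y,w)-0.y,\,0)\in Z=-Z$.
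\end{proof}

\section{A set with random exceptional directions}

\begin{theorem}\label{thm:main}
There is a perfect set $P$ of higher weakly 2-random directions, meeting every hyperdegree $\ge_h\KO$, with the following property. For each computable $t\in[1,2]$ there is a $\Pi^0_2$ set $B\subseteq[0,1]^2$ of Hausdorff dimension $t$ such that, whenever $x$ is hyperarithmetic or belongs to $P$, the set $\Proj_x(B)$ has length~0 and Hausdorff dimension $t-1$.
\end{theorem}

\begin{remark}
The dimension $t-1$ is optimal by \eqref{eq:drop}. The range of hyperdegrees is optimal, since a $\Delta^1_1$-random direction in any other hyperdegree is $\Pi^1_1$-random. For $t<2$, the class $\Pi^0_2$ cannot be lowered to $\Sigma^0_2$, by the result of Lutz and Stull quoted in the introduction.
\end{remark}

We separate the geometry from the computability by means of the following notion. Put $\ell_n=(n+2)!$ and $\eps_n=2^{-\ell_n}$.

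\begin{definition}
A \emph{guesser} is a sequence $\tau=(\tau_n)_{n\ge1}$ of binary strings with $|\tau_n|=\ell_n$. It \emph{guesses} $x$ if $\tau_n\prec x$ for infinitely many $n$.
\end{definition}

\begin{lemma}\label{lem:geometry}
Let $\mathcal G$ be a nonempty $\Sigma^1_1$ class of guessers, and let $t\in[1,2]$ be computable. There is a $\Pi^0_2$ set $B\subseteq[0,1]^2$ with $\dim_HB\ge t$ such that, for each $x$ guessed by every member of $\mathcal G$, the set $\Proj_x(B)$ has length~0 and dimension at most $t-1$.
\end{lemma}

\begin{lemma}\label{lem:guessers}
There are a nonempty $\Sigma^1_1$ class $\mathcal G$ of guessers and a continuous injection $Y\mapsto x^Y$ of $2^\omega$ into itself such that:
\begin{enumerate}
\item each $x^Y$ is higher weakly 2-random;
\item $x^Y\oplus\KO\equiv_hY\oplus\KO$ for all $Y$; and
\item every member of $\mathcal G$ guesses every $x^Y$ and every hyperarithmetic real.
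\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemmas~\ref{lem:geometry} and~\ref{lem:guessers}]
Let $P=\{x^Y:Y\in2^\omega\}$, and apply Lemma~\ref{lem:geometry} to the class given by Lemma~\ref{lem:guessers}. For $x$ hyperarithmetic or in $P$, the projection is null, and \eqref{eq:drop} gives
\[
t-1\le\dim_HB-1\le\dim_H\Proj_x(B)\le t-1.
\]
So equality holds throughout. By the case $t=1$ and Proposition~\ref{prop:upper}, no $x^Y$ is $\Pi^1_1$-random. Since $x^Y$ is $\Delta^1_1$-random, Fact~\ref{fact:basic} gives $\KO\le_hx^Y$. Hence $x^Y\equiv_hY\oplus\KO$.
\end{proof}

We now prove the two lemmas in turn.

\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
Let $s=t-1$. For $n\ge1$ put
\[
b_n=\max\{0,\lfloor s\ell_n\rfloor-7\ell_{n-1}\},\qquad N_n=2^{b_n},\qquad M_n=2^{\ell_n-\ell_{n-1}-3}.
\]
Then $N_n\le M_n$ and $b_n/\ell_n\to s$. For a string $\sigma$ of length $\ell_n$, consider the grid
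\[
D_n(\sigma)=\Big\{\frac{\eps_{n-1}}{8}\Big(\frac{i}{M_n}\,\vec u_\sigma^\perp+\frac{j}{N_n}\,\vec u_\sigma\Big):0\le i<M_n,\ 0\le j<N_n\Big\}.
\]
Its points are at least $\eps_n$ apart. Let $p_0=(1/2,1/2)$, and for a guesser $\tau$ let
\[
K_\tau=\Big\{p_0+\sum_{n\ge1}d_n: d_n\in D_n(\tau_n)\text{ for all }n\Big\}.
\]
Write $p_n=p_0+d_1+\dots+d_n$ for the partial sums. Since $|d_j|\le\sqrt2\,\eps_{j-1}/8$ and $\eps_j\le\eps_{j-1}/16$, we have
\begin{equation}\label{eq:tail}
\sum_{j>n}|d_j|\le\eps_n/5\qquad(n\ge0).
\end{equation}
In particular $K_\tau\subseteq[0,1]^2$. The set $A=\bigcup_{\tau\in\mathcal G}K_\tau$ is $\Sigma^1_1$. Let $B$ be obtained from $A$ by Proposition~\ref{prop:coding}.

\begin{claim}
$\dim_HB\ge t$.
\end{claim}

\begin{proof}
Since $A\subseteq B+Z$ and $\mathcal G\ne\emptyset$, it is enough to show that $\dim_HK_\tau\ge t$ for every $\tau$. Let $\mu$ be the distribution of $p_0+\sum d_n$ when the $d_n\in D_n(\tau_n)$ are chosen uniformly and independently. Consider a ball $W$ of radius $r$, where $\eps_n\le r<\eps_{n-1}$ and $n$ is large.

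By \eqref{eq:tail}, distinct choices of $(d_1,\dots,d_{n-1})$ give values of $p_{n-1}$ at least $3\eps_{n-1}/5$ apart. So only $O(1)$ of these choices can lead to a point of $W$. Each has probability at most $(M_{n-1}N_{n-1})^{-1}=\eps_{n-1}^{t-o(1)}$. Given such a choice, landing in $W$ requires $d_n$ to lie in a fixed ball of radius $2r$. This has probability
\[
O\Big(\frac{r}{\eps_{n-1}}\Big(\frac{r}{\eps_{n-1}}+\frac1{N_n}\Big)\Big).
\]
Now $1/N_n=\eps_n^{b_n/\ell_n}\le r^{b_n/\ell_n}$ and $r<\eps_{n-1}$. Therefore
\[
\mu(W)\le\eps_{n-1}^{-o(1)}\big(\eps_{n-1}^{t-2}r^2+\eps_{n-1}^{s}r^{1+b_n/\ell_n}\big)\le r^{t-o(1)},
\]
and the mass distribution principle applies.
\end{proof}

\begin{claim}
If every member of $\mathcal G$ guesses $x$, then $\Proj_x(B)$ has length~0 and dimension at most $s$.
\end{claim}

\begin{proof}
Let $S_n$ be the set of all possible values of $p_{n-1}$, over all guessers. Its size is at most
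\[
\prod_{1\le j<n}2^{\ell_j}M_jN_j\le2^{6\ell_{n-1}}.
\]
Let $E_n$ be the union of the closed intervals of radius $\eps_n$ centred at the numbers
\[
q\cdot\vec u_x+\frac{j\eps_{n-1}}{8N_n}\qquad(q\in S_n,\ 0\le j<N_n).
\]
Suppose that $p\in K_\tau$ and $\tau_n\prec x$. Replacing $d_n\cdot\vec u_x$ by $d_n\cdot\vec u_{\tau_n}$ causes an error of at most $\pi\eps_n/5$, and discarding the later terms causes an error of at most $\eps_n/5$. So $p\cdot\vec u_x\in E_n$.

It follows that every point of $\Proj_x(B)$ lies in $E_n+\Proj_x(Z)$ for infinitely many $n$. This set is covered by $\ell_n^2\,2^{6\ell_{n-1}+b_n}$ intervals of radius $2\eps_n$. The series
\[
\sum_n\ell_n^2\,2^{6\ell_{n-1}+b_n}\,\eps_n^{s'}
\]
converges for every $s'>s$. It also converges for $s'=1$, because $b_n\le\ell_n-7\ell_{n-1}$ for large $n$. For each of these exponents, $\mathcal H^{s'}(\Proj_x(B))=0$.
\end{proof}

The two claims prove the lemma.
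\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guessers}]
Fix an effective list of the sequences $(U^k_n)_{n\in\omega}$ of uniformly $\Pi^1_1$ open sets. Taking finite intersections, we may assume that $U^k_{n+1}\subseteq U^k_n$. For $\alpha\le\ock$, let $U^k_n[\alpha]$ be generated by the strings enumerated into $U^k_n$ before stage $\alpha$. These sets increase with $\alpha$, are unions of the earlier ones at limit stages, and equal $U^k_n$ at stage $\ock$. For $\alpha<\ock$ they are $\Delta^1_1$, uniformly in a notation for $\alpha$. Put $U^k_\infty[\alpha]=\emptyset$.

Define computable sequences by letting $L_0=0$ and $\delta_0=1$, choosing $L_{k+1}>L_k$ so that
\[
L_{k+1}\ge\ell_{4^{k+2}}\quad\text{and}\quad2^{-L_{k+1}}<\delta_k/4,
\]
and setting $\delta_{k+1}=2^{-L_{k+1}}\delta_k/4$.

For each $\alpha\le\ock$ we define a perfect set $P[\alpha]$. Let $n_k[\alpha]$ be the least $n$ with $\lambda(U^k_n[\alpha])\le\delta_k/2$, or $\infty$ if there is none. Let
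\[
F_k[\alpha]=2^\omega\setminus\bigcup_{i<k}U^i_{n_i[\alpha]}[\alpha].
\]
Call a string $\rho$ of length $L_k$ \emph{heavy} at stage $\alpha$ if $\lambda(F_k[\alpha]\cap[\rho])\ge\delta_k$. The empty string is heavy. A heavy string $\rho$ of length $L_k$ has at least two heavy extensions of length $L_{k+1}$, for otherwise
\[
\delta_k/2\le\lambda(F_{k+1}[\alpha]\cap[\rho])\le2^{-L_{k+1}}+2^{L_{k+1}}\delta_{k+1}<\delta_k/2.
\]
So we can define heavy strings $\rho_\eta[\alpha]$ of length $L_{|\eta|}$, for $\eta\in2^{<\omega}$, by taking $\rho_{\eta0}[\alpha]$ and $\rho_{\eta1}[\alpha]$ to be the leftmost and rightmost heavy extensions of $\rho_\eta[\alpha]$ of the next length. Put
\[
R_k[\alpha]=\{\rho_\eta[\alpha]:|\eta|=k\},\qquad P[\alpha]=\bigcap_k\big[R_k[\alpha]\big].
\]
We omit the stage when it is $\ock$, and we define $x^Y=\bigcup_k\rho_{Y\uhr k}$. Thus $P=\{x^Y:Y\in2^\omega\}$.

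The sets $F_k$ are closed and decreasing, and $[\rho_{Y\uhr k}]$ meets $F_k$. So $x^Y$ belongs to every $F_k$. If $\bigcap_nU^k_n$ is null, then $n_k$ is finite and $x^Y\notin U^k_{n_k}$. This proves (1). The map $\eta\mapsto\rho_\eta$ is hyperarithmetic in $\KO$, which gives (2).

\medskip
For each $k$, the value $n_k[\alpha]$ is nondecreasing in $\alpha$. Say that $k$ \emph{diverges at} a limit ordinal $\beta\le\ock$ if $n_k[\alpha]$ is not eventually constant as $\alpha$ approaches $\beta$. In that case $\beta$ is the least stage with $n_k[\beta]=\infty$. So \emph{each $k$ diverges at no more than one stage}.

\begin{claim}\label{clm:stable}
If $\beta\le\ock$ is a limit and no $i<k$ diverges at $\beta$, then for all sufficiently large $\alpha<\beta$ we have $n_i[\alpha]=n_i[\beta]$ for all $i<k$, and $R_k[\alpha]=R_k[\beta]$. Moreover, no $k$ diverges at $\ock$.
\end{claim}

\begin{proof}
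The eventual value of $n_i[\alpha]$ is $n_i[\beta]$, by continuity of measure if that value is finite, and by monotonicity otherwise. Once these values are reached, $F_j[\alpha]$ decreases to $F_j[\beta]$ for each $j\le k$. Heaviness is defined by a non-strict inequality, so a string of length $L_j$ is heavy at all large $\alpha<\beta$ if it is heavy at $\beta$, and at no large $\alpha<\beta$ otherwise. There are only finitely many such strings, so $R_k[\alpha]$ settles to $R_k[\beta]$.

If $n_k=\infty$, then for every $n$ there is a stage $\alpha<\ock$ with $\lambda(U^k_n[\alpha])>\delta_k/2$. By the admissibility of $\ock$, one stage $\alpha<\ock$ works for all $n$. Then $n_k[\alpha]=\infty$, so $k$ does not diverge at $\ock$.
\end{proof}

For $k\ge1$ and $\bar n\in(\omega\cup\{\infty\})^k$, let $T(\bar n)$ be the set of stages $\alpha<\ock$ with $(n_0[\alpha],\dots,n_{k-1}[\alpha])=\bar n$. Let $\mathcal G$ consist of the guessers $\tau$ that guess every hyperarithmetic real and satisfy the following condition:
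\begin{itemize}
\item[$(*)$] for every $k\ge1$ and $\bar n\in(\omega\cup\{\infty\})^k$ there is an $N$ such that
\[
P[\alpha]\subseteq\bigcup_{k\le n\le N}[\tau_n]\qquad\text{for all }\alpha\in T(\bar n).
\]
\end{itemize}
This class is $\Sigma^1_1$ by Fact~\ref{fact:basic}(i). The bound $N$, which is independent of $\alpha$, is what lets us pass to stage $\ock$.

\begin{claim}
Every $\tau\in\mathcal G$ guesses every member of $P$.
\end{claim}

\begin{proof}
Given $k\ge1$, apply $(*)$ to $\bar n=(n_0,\dots,n_{k-1})$ to obtain $N$, and let $C=\bigcup_{k\le n\le N}[\tau_n]$. Choose $j\ge k$ with $L_j\ge\ell_N$. By Claim~\ref{clm:stable} there is an $\alpha\in T(\bar n)$ with $R_j[\alpha]=R_j$. Each string in $R_j$ then has an extension in $P[\alpha]\subseteq C$. Membership in $C$ depends only on the first $L_j$ bits, so $P\subseteq[R_j]\subseteq C$. As $k$ was arbitrary, the claim follows.
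\end{proof}

\begin{claim}
$\mathcal G$ is nonempty.
\end{claim}

\begin{proof}
No effectiveness is needed here. Let $(\beta_j)_{j\ge1}$ list each ordinal $\le\ock$ infinitely often, and let $(y_j)_{j\ge1}$ list each hyperarithmetic real infinitely often. For $j\ge1$ there are $3\cdot4^j\ge2\cdot2^j+1$ indices $n\in[4^j,4^{j+1})$, and all of them satisfy $\ell_n\le L_j$. So we can choose the strings $\tau_n$ with these indices so that $C_j=\bigcup_{4^j\le n<4^{j+1}}[\tau_n]$ covers:
\begin{itemize}
\item the point $y_j$;
\item the set $\big[R_j[\beta_j]\big]$; and
\item the set $\big[R_j[\beta]\big]$, if $j$ diverges at some (necessarily unique) stage $\beta$.
\end{itemize}
The resulting guesser $\tau$ guesses every hyperarithmetic real.

Suppose that $(*)$ fails for $k$ and $\bar n$. For each $N$, choose $\alpha_N\in T(\bar n)$ with $P[\alpha_N]\not\subseteq\bigcup_{k\le n\le N}[\tau_n]$. Pass to a subsequence along which $\alpha_N$ is constant or strictly increasing, and let $\beta\le\ock$ be its supremum. We find a $j\ge k$ such that
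\[
\big[R_j[\beta]\big]\subseteq C_j\quad\text{and}\quad R_j[\alpha_N]=R_j[\beta]\text{ for all large $N$ in the subsequence}.
\]
If the subsequence is constant, or if no index diverges at $\beta$, take any $j\ge k$ with $\beta_j=\beta$. Otherwise let $j$ be the least index that diverges at $\beta$. Then $j\ge k$, because for $i<k$ the value $n_i[\alpha_N]$ is constant along a sequence cofinal in $\beta$. In both cases the choice of $C_j$ and Claim~\ref{clm:stable} give the two required properties. But now $P[\alpha_N]\subseteq C_j\subseteq\bigcup_{k\le n\le N}[\tau_n]$ for large $N$ in the subsequence, a contradiction.
\end{proof}

The last two claims establish (3) and finish the proof.
\end{proof}

\section{Projections of positive length}

The directions in Theorem~\ref{thm:main} were specially constructed. If we only ask the projection to be null, then any direction that is not $\Pi^1_1$-random can be made atypical.

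\begin{theorem}\label{thm:length}
If $x$ is not $\Pi^1_1$-random, then there is a $\Pi^0_2$ set $B\subseteq[0,1]^2$ such that $\Proj_\gamma(B)$ has positive length for almost every $\gamma$, while $\Proj_x(B)$ has length~0.
\end{theorem}

Again there is one lemma from computability and one from geometry. The first is close in spirit to Monin's analysis of $\Pi^1_1$-randomness \cite{Monin}. We include a direct proof.

\begin{lemma}\label{lem:tests}
If $x$ is not $\Pi^1_1$-random, then there is a nonempty $\Sigma^1_1$ class of Solovay tests, each of which captures $x$.
\end{lemma}

For the second, a \emph{blind} is a set $\Gamma=F+[0,w]$, where $F\subseteq\R^2$ is finite and nonempty, $[0,w]$ is the segment from the origin to a vector $w\ne0$, and all coordinates of $w$ and of the points of $F$ are real algebraic numbers. We can compute exactly with such numbers, and they include the coordinates of $\vec u_q$ for rational $q$. Say that $\gamma$ is \emph{far from} an interval $I$ if its distance from $I+\mathbb Z$ is at least $|I|$. The following is an effective form of the iterated Venetian blind construction (compare \cite{Falconer}).

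\begin{lemma}\label{lem:blind}
Given a blind $\Gamma$, a closed dyadic interval $I\subseteq[0,1]$ and a rational $\eps>0$, we can compute a blind $\Gamma'$ inside the $\eps$-neighbourhood of $\Gamma$ such that:
\begin{enumerate}
\item $\lambda(\Proj_\gamma(\Gamma'))\le\eps$ for all $\gamma\in I$; and
\item $\Proj_\gamma(\Gamma')\supseteq\Proj_\gamma(\Gamma)$ for all $\gamma$ far from $I$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:length}, assuming Lemmas~\ref{lem:tests} and~\ref{lem:blind}]
Take a class of tests as in Lemma~\ref{lem:tests}. By the normal form for $\Sigma^1_1$ classes, there are a computable tree $T\subseteq\omega^{<\omega}$ and a computable map $i\mapsto\rho_i$ from numbers to strings such that these tests are exactly the sequences $(\rho_{f(j)})_{j\in\omega}$, for $f$ a path through $T$. Let $I_i=\{0.y:\rho_i\prec y\}$, and let $c:\omega^{<\omega}\to\omega$ be a computable injection.

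For each $\sigma\in\omega^{<\omega}$ we compute a blind $\Gamma_\sigma$ and a rational $r_\sigma>0$. Writing $U_\sigma$ for the open $r_\sigma$-neighbourhood of $\Gamma_\sigma$, we arrange that:
\begin{enumerate}[label=(\roman*)]
\item the sets $U_{\sigma i}$, for $i\in\omega$, are pairwise disjoint, and $\overline{U_{\sigma i}}\subseteq U_\sigma$;
\item $\lambda(\Proj_\gamma(U_{\sigma i}))\le2^{-c(\sigma i)}$ for $\gamma\in I_i$; and
\item $\lambda(\Proj_\gamma(\Gamma_{\sigma i}))\ge\lambda(\Proj_\gamma(\Gamma_\sigma))$ for $\gamma$ far from $I_i$.
\end{enumerate}
At the root, use the segment $[1/4,3/4]\times\{1/2\}$ and the radius $1/4$. Suppose that $\Gamma_\sigma$ and $r_\sigma$ are given. The blind lies on finitely many parallel lines. Let $z$ be a unit normal to these lines. Choose a positive rational $a<r_\sigma/4$ that is less than a quarter of the distance between any two of them. The $2^{-i}a/4$-neighbourhoods of the translates $\Gamma_\sigma+2^{-i}az$, for $i\in\omega$, are then pairwise disjoint subsets of $U_\sigma$. Obtain $\Gamma_{\sigma i}$ by applying Lemma~\ref{lem:blind} to the $i$th translate, with the interval $I_i$ and
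\[
\eps=\min\{2^{-i}a/8,\ 2^{-c(\sigma i)-1}\}.
\]
Translation does not change the length of a projection, so (iii) holds. If $\Gamma_{\sigma i}$ consists of $m$ segments, let $r_{\sigma i}=\eps/(2m)$. Passing to the $r_{\sigma i}$-neighbourhood adds at most $\eps$ to the length of any projection. This gives (i) and (ii).

Define the $\Pi^0_2$ set
\[
B=\bigcap_j\ \bigcup\{U_\sigma:\sigma\in T,\ |\sigma|=j\}.
\]
By (i), $B$ is the union, over the paths $f$ through $T$, of the compact sets
\[
K_f=\bigcap_jU_{f\uhr j}=\bigcap_j\overline{U_{f\uhr j}}.
\]

\begin{claim}
$\Proj_x(B)$ has length~0.
\end{claim}

\begin{proof}
For each path $f$ we have $0.x\in I_{f(j)}$ for infinitely many $j$. So each point of $\Proj_x(B)$ belongs to infinitely many members of the family
\[
\big(\Proj_x(U_{\sigma i}):\sigma\in\omega^{<\omega},\ 0.x\in I_i\big).
\]
By (ii), the lengths of these sets have a finite sum. Apply the Borel--Cantelli lemma.
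\end{proof}

\begin{claim}
$\Proj_\gamma(B)$ has positive length for almost every $\gamma\in[0,1]$.
\end{claim}

\begin{proof}
Fix a path $f$. Since $\sum_j|I_{f(j)}|<\infty$, almost every $\gamma$ is far from $I_{f(j)}$ for all large $j$. Also, for all but countably many $\gamma$, every $\Proj_\gamma(\Gamma_{f\uhr j})$ has positive length. If $\gamma$ has both properties, then by (iii) these lengths are positive and eventually nondecreasing. By compactness, projection commutes with the decreasing intersection defining $K_f$. Hence
\[
\lambda(\Proj_\gamma(K_f))=\lim_j\lambda\big(\Proj_\gamma(\overline{U_{f\uhr j}})\big)\ge\lim_j\lambda(\Proj_\gamma(\Gamma_{f\uhr j}))>0.\qedhere
\]
\end{proof}

Thus $B$ is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
The main step is to find oracles that derandomise $x$.

\begin{claim}
There is a nonempty $\Sigma^1_1$ class $\mathcal S$ such that $x$ is not $\Delta^1_1(X)$-random for any $X\in\mathcal S$.
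\end{claim}

\begin{proof}
If $x$ is not $\Delta^1_1$-random, take $\mathcal S=2^\omega$. Otherwise $\omega_1^x>\ock$, by Fact~\ref{fact:basic}(iv). Fix a Turing functional $\Phi$ such that $\Phi(x)$ is a well-ordering of $\omega$ of type $\ock$. For $\alpha<\ock$, let $S_{n,\alpha}$ be the set of $y$ such that $\Phi(y)$ is a linear ordering of $\omega$ in which the predecessors of $n$ are well-ordered with type at most $\alpha$. These sets increase with $\alpha$, and they are $\Delta^1_1$ uniformly in $n$ and a notation for $\alpha$. For each $n$ there is an $\alpha$ with $x\in S_{n,\alpha}$, but no single $\alpha$ works for all $n$.

Let $\mathcal S$ be the class of $X$ that code a linear ordering $L$ of $\omega$ and a family $(H_{n,a})_{n\in\omega,\,a\in L}$ of $G_\delta$ subsets of $2^\omega$ such that:
\begin{enumerate}[label=(\alph*)]
\item for every $\alpha<\ock$ there is an $a\in L$ whose predecessors have order type $\alpha$, and for which $\lambda(H_{n,a}\mathbin{\triangle}S_{n,\alpha})=0$ for all $n$;
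\item $\lambda(H_{n,a}\setminus H_{n,b})=0$ for all $n$ and all $a<_Lb$;
\item for almost every $y$, the set $C(y)=\{a\in L:y\in\bigcap_nH_{n,a}\}$ is empty or has an $L$-least element; and
\item $\omega_1^X=\ock$.
\end{enumerate}
By Fact~\ref{fact:basic}(i)--(iii), all four conditions are $\Sigma^1_1$. We can satisfy (a)--(c) by taking $L$ of type $\ock$ and letting the sets $H_{n,a}$ be $G_\delta$ hulls of the corresponding sets $S_{n,\alpha}$. So $\mathcal S$ is nonempty, by Gandy's basis theorem.

Suppose that $X\in\mathcal S$ and that $x$ is $\Delta^1_1(X)$-random. The null sets in (a)--(c) are $\Delta^1_1(X)$, so $x$ avoids them. Call $a\in L$ \emph{standard} if its predecessors are well-ordered with type less than $\ock$. By (a), the standard elements form an initial segment of type $\ock$, and none of them is in $C(x)$. By (a) and (b), every nonstandard element is in $C(x)$. Hence by (c), either all elements are standard or there is a least nonstandard one. In both cases $X$ computes a well-ordering of type $\ock$, contradicting (d).
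\end{proof}

Now let $\mathcal V$ be the class of Solovay tests $(\rho_j)$ for which there is an $X\in\mathcal S$ such that every $\Delta^1_1(X)$ Solovay test has all but finitely many of its terms among the $\rho_j$. This class is $\Sigma^1_1$ by Fact~\ref{fact:basic}(i). It is nonempty: given $X\in\mathcal S$, list the countably many $\Delta^1_1(X)$ tests, take a tail of the $i$th with weight at most $2^{-i}$, and interleave these tails. Finally, for each $X\in\mathcal S$, some $\Delta^1_1(X)$ test captures $x$, by Fact~\ref{fact:basic}(iii). Such a test contains infinitely many distinct initial segments of $x$. So every member of $\mathcal V$ captures $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blind}]
Write $\Gamma=F+[0,w]$, $m=|F|$ and $d=|I|$. Choose a rational $\Lambda\ge|w|/(2d)$ and an integer $M\ge4$ with $200\Lambda m/M<\eps$. Put $N=2M$ and $w_0=w$. For $1\le i\le M$ let
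\[
\gamma_i=\min I+id/M,\qquad w_i=\Lambda(1-2/M)^{-i}\,\vec u_{\gamma_i}^\perp.
\]
Then $|w_i|\le16\Lambda$. Starting from $F_0=F$ and $\Gamma_0=\Gamma$, define
\[
F_i=F_{i-1}+\{jN^{-i}w_{i-1}:0\le j\le N\},\qquad\Gamma_i=F_i+[0,N^{-i}w_i].
\]
In words, we mark $N+1$ equally spaced points on each segment of $\Gamma_{i-1}$, and attach a short segment parallel to $w_i$ at each of them. We show that $\Gamma'=\Gamma_M$ works.

The set $\Gamma_i$ lies within $16\Lambda N^{-i}$ of $\Gamma_{i-1}$. So $\Gamma'$ lies within $32\Lambda N^{-i-1}$ of $\Gamma_i$, and in particular within $16\Lambda/M<\eps$ of $\Gamma$. Also $|F_i|\le(N+1)^im\le2N^im$.

If $\gamma\in I$, choose $i\ge1$ with $|\gamma-\gamma_i|\le d/M$. Then $|w_i\cdot\vec u_\gamma|\le16\Lambda\pi d/M$. Covering $\Gamma'$ by neighbourhoods of the segments of $\Gamma_i$, we get
\[
\lambda(\Proj_\gamma(\Gamma'))\le2N^im\Big(\frac{16\Lambda\pi d}{MN^i}+\frac{64\Lambda}{N^{i+1}}\Big)\le\frac{200\Lambda m}{M}<\eps.
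\]
This proves (1).

Now let $\gamma$ be far from $I$, and put $a_i=|\vec u_{\gamma_i}^\perp\cdot\vec u_\gamma|=|\sin\pi(\gamma-\gamma_i)|$. Then $a_i\ge2d$, and so
\[
a_{i+1}\ge a_i-\pi d/M\ge(1-2/M)a_i.
\]
Together with the choice of $\Lambda$, this shows that $|w_i\cdot\vec u_\gamma|$ is nondecreasing for $0\le i\le M$. The points marked on a segment of $\Gamma_{i-1}$ divide its projection into $N$ intervals of length $N^{-i}|w_{i-1}\cdot\vec u_\gamma|$. The attached segments project to intervals of at least this length, which all extend from the projected points in the same direction. They therefore cover the projection of the old segment. Hence $\Proj_\gamma(\Gamma_i)\supseteq\Proj_\gamma(\Gamma_{i-1})$ for every $i$, which proves (2).
\end{proof}

\end{document}
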